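\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\def\GM{{\mathbf G}_m}
\def\AA{{\mathbf A}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\RR{{\mathbf R}}
\def\ff{{\mathbf f}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bm{{\mathbf m}}
\def\one{{\mathbf 1}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\ord{{\rm ord}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Nearby cycles and composition]{Nearby cycles and composition without non-degeneracy or separation of variables}
\author{Claude}
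\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $f:X\to S$ be a morphism of varieties over a field $k$ of characteristic zero, and let $P$ be a function on $S$. The purpose of this paper is to compute the motivic nearby cycles $\cS_{P\circ f}$. Guibert, Loeser and Merle \cite{glm} did this for $S=\AA^p_k$ under three assumptions: the morphism is a product $\ff=f_1\times\dots\times f_p$ of functions $f_j:X_j\to\AA^1_k$, the $X_j$ are smooth, and $P$ is non-degenerate for its Newton polyhedron. We remove all three.

We first keep the variables separated. To every polynomial $P$ we attach a multilinear convolution operator $\Psi_P$, given explicitly on a log-resolution of $Py_1\cdots y_p$. Theorem \ref{sep} states that, for arbitrary $X_j$ and $P$,
\begin{equation*}\tag{$*$}
i^*\cS_{P(\ff)}=\sum_{R\subset\{1,\dots,p\}}\Psi_{P_R}\bigl((\cS_{f_j})_{j\in R}\bigr)\boxtimes\Bigl[\prod_{j\notin R}f_j^{-1}(0)\Bigr].
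\end{equation*}
Here $P_R$ is obtained by setting $y_j=0$ for $j\notin R$, and $i$ is the inclusion of $\ff^{-1}(0)$. For smooth $X_j$ there is a similar formula for the whole motivic zeta function (Theorem \ref{zeta}).

When the variables are not separated, the invariants of $\ff$ used in \cite{glm} still compute the nearby cycles of $P(c_1f_1,\dots,c_pf_p)$ on $\{f_1\cdots f_p\neq0\}$, for any $P$ and general constants $c_j$ (Theorem \ref{gen}). They do not determine $\cS_{P(\ff)}$, even if $\ff$ is flat and its only critical value is the origin (Example \ref{cex}). We therefore consider the function $\cN_f$ that assigns to a germ of curve in $S$ the nearby cycles of the family induced on it by $f$. Our main result, Theorem \ref{MT}, holds for every morphism $f$. It says that on all sufficiently fine modifications of $S$ the function $\cN_f$ is described by finitely many classes $\cN_{f,J}$, indexed by the strata of a normal crossings divisor, and that there is a chain rule
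\begin{equation*}\tag{$**$}
\cS_{P\circ f}=\sum_{J}(-1)^{|J|-1}P_{J!}\,\cN_{f,J}
\end{equation*}
for every $P$ that is monomial on the modification. The invariant $\cN_f$ cannot be replaced by a coarser one. If $k$ contains the roots of unity, an inversion formula recovers $\cN_\ff$ from the nearby cycles of composed functions with auxiliary variables (Theorem \ref{inv} and Corollary \ref{iff}).

For $P=y_1+y_2$, formula $(*)$ is the motivic Thom-Sebastiani theorem \cite{ts}, \cite{looi}. Degenerate polynomials in two variables were treated in \cite{two} by means of Puiseux expansions, and Raibaut \cite{rai} proved a version of \cite{glm} at infinity. Without separation of variables, formulas were known for $f_1+f_2^N$ with $N\gg0$ \cite{ivc} and for similar sums with widely spaced exponents \cite{fiy}. On the side of monodromy and Hodge theory, see \cite{nem}, \cite{ns} and \cite{ter}. The introduction of \cite{two} asks for a motivic counterpart of the results of N\'emethi and Steenbrink \cite{ns}, in which the variables are not separated. Formula $(**)$ provides one, with a toroidalization of $f$ in the role of the discriminant; Remark \ref{open} says what is left open.

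Theorem \ref{MT} is modelled on the theorems of Sabbah \cite{sab} and Orgogozo \cite{org} on nearby cycles of sheaves over a general base. Its closest motivic relatives are the Fubini theorems for motivic volumes of Nicaise and Payne \cite{np} and of Forey and Yin \cite{foy}, which rest on the integration theory of Hrushovski and Kazhdan. We borrow the bounded Euler characteristic from that theory, but our proofs are geometric. They combine a computation on log smooth models, in the spirit of \cite{bn}, with weak toroidalization \cite{adk}, which replaces quantifier elimination as it does in \cite{den}.

\section{Preliminaries}

\subsection{Grothendieck rings}\label{gr}
Varieties are reduced separated schemes of finite type, over $k$ unless another field is specified. Fiber products carry their reduced structure. We write $\cM_S$ for the Grothendieck ring of varieties over $S$, with the class $\LL$ of the affine line inverted.

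Let $V\to S$ be a $\GM$-torsor. Consider varieties $A$ with a good $\GM$-action (each orbit lies in an affine open subset) and a morphism $q:A\to V$ of some weight $n>0$, meaning that $q(\lambda a)=\lambda^nq(a)$. The group $\cM_V^{\GM}$ is obtained from their classes by inverting $\LL$ after imposing three relations:
\begin{itemize}
\item classes are additive for invariant partitions;
\item an affine bundle of rank $r$ over $A$, with an affine lifting of the action, has class $\LL^r[A]$;
\item composing the action with $\lambda\mapsto\lambda^m$, $m>0$, does not change the class.
\end{itemize}
For $V=S\times\GM$ this is the group defined in \cite[\S2]{ivc}.

Let $S\to S'$ be a morphism. An element of $\cM_V^{\GM}$ is zero as soon as its pull-back to the residue field of every point of $S'$ is zero. Indeed, a relation over a generic point of $S'$ involves finitely many varieties, so it extends over a non-empty open subset, and one concludes by noetherian induction.

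\begin{lem}\label{torus}
Let a split torus act on a variety $A$. Let $A\to S$ be an invariant morphism and $q:A\to\GM$ a semi-invariant one, of character $\kappa$. Each cocharacter $v$ with $\langle\kappa,v\rangle>0$ defines a class $[A]$ in $\cM^{\GM}_{S\times\GM}$, and this class does not depend on $v$.

Moreover, $\cM^{\GM}_{S\times\GM}$ is generated over ${\mathbf Z}[\LL^{\pm1}]$ by classes $[A_0\times\GM]$, where $A_0$ is smooth, $\GM$ acts on the coordinate $z$ of the second factor, and $q=uz^e$ with $u$ a unit on $A_0$ and $e>0$.
\end{lem}

\begin{proof}
By noetherian induction we may replace $A$ by a non-empty invariant open subset. By Sumihiro's theorem we may take it smooth, irreducible and affine. After inverting finitely many semi-invariant generators of its ring, the weights form a lattice, and each of them is the weight of a unit. Choose a basis $\kappa_1,\dots,\kappa_r$ of this lattice with $\kappa=e\kappa_1$, $e>0$. Then $A=A_0\times\GM^r$, the coordinate $z_i$ has weight $\kappa_i$, the map to $S$ factors through $A_0$, and $q=uz_1^e$. By the second relation, $[A]=(\LL-1)^{r-1}[A_0\times\GM]$. By the third, the weight $\langle\kappa_1,v\rangle>0$ of $z_1$ may be replaced by $1$.
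\end{proof}

\subsection{Pairs}\label{pairs}
A \emph{pair} $(Y,D)$ is a smooth variety $Y$, possibly disconnected, with a finite family of smooth divisors $D_i$ crossing normally. For a set of indices $I$, let $D_I^\circ$ be the set of points lying on $D_i$ exactly for $i\in I$. We only consider sets $I$ with $D_I^\circ\neq\emptyset$. Let $U_I\to D_I^\circ$ be the $\GM^I$-torsor formed by the normal bundles of the $D_i$, $i\in I$, deprived of their zero sections. We set $Y^\circ=U_\emptyset$ and $\sigma_I=\RR_{>0}^I$. The $\sigma_I$ are viewed as open faces of a single orthant, and $\one\in\sigma_I$ is the vector $(1,\dots,1)$.

A \emph{morphism of pairs} $g:(Y,D)\to(B,H)$ is a morphism such that $g^*H_l=\sum_iN_{il}D_i$ for all $l$. It maps $D_I^\circ$ into a stratum $H_L^\circ$, and we write $L=g(I)$. The $N_{il}$ define a linear map $N_I:\RR^I\to\RR^L$ sending $\sigma_I$ into $\sigma_L$, and a homomorphism $\GM^I\to\GM^L$. There is also an equivariant morphism
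\[
g_I:U_I\longrightarrow U_L,
\]
compatible with composition. If $z_i$ and $y_l$ are local equations of $D_i$ and $H_l$, and $y_l\circ g=u_l\prod_{i\in I}z_i^{N_{il}}$, then $g_I$ is given on fibers by the same formula, with the unit $u_l$ restricted to $D_I^\circ$.

We call $g$ \emph{log smooth} if $g^*\Omega^1_B(\log H)\to\Omega^1_Y(\log D)$ is injective on every fiber. All the $g_I$ are then smooth: in the above coordinates, the logarithmic Jacobian matrix of $g_I$ at a point of $U_I$ equals that of $g$ at the point of $D_I^\circ$ below it.

A function $P$ on $Y$ is \emph{monomial} if it is a morphism of pairs to $(\AA^1_k,0)$. We then write $N_i(P)$ for its order along $D_i$ and set $\ell_P(\ba)=\sum_ia_iN_i(P)$. We denote by $\cV(P)$ the set of non-empty $I$ such that $N_i(P)>0$ for every $i\in I$. For such $I$, the map $P_I:U_I\to\GM$ has positive weight for the diagonal action.

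\subsection{Nearby cycles}\label{near}
Let $g$ be a function on a variety $X$, with zero locus $X_0(g)$. By resolution of singularities, $\cM_X$ is generated by the classes $[Y^\circ]$, where $(Y,D)$ is a pair, proper over $X$, on which $g$ is monomial or zero. We shall use the following result of \cite[Proposition 3.8 and Theorem 3.9]{ivc}, see also \cite{bit}. There is an $\cM_k$-linear map $\cS_g:\cM_X\to\cM^{\GM}_{X_0(g)\times\GM}$ that kills the classes supported on $X_0(g)$ and satisfies
\begin{equation}\label{ac}
\cS_g([Y^\circ])=\sum_{I\in\cV(g)}(-1)^{|I|-1}[U_I]
\end{equation}
when $g$ is monomial on $Y$. We abbreviate $\cS_g([X])$ to $\cS_g$; for smooth $X$ this is the motivic nearby fiber of Denef and Loeser. When convenient, we extend these classes by zero to $X$.

It follows from (\ref{ac}) that the map $\cS_g$ commutes with proper direct images, with restriction to open subsets, and with external product by a class in $\cM_{X'}$, for any variety $X'$.

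\subsection{Subdivisions}\label{sub}
A regular fan subdividing the orthant of $(Y,D)$ defines a proper morphism of pairs $V\to Y$ with $V^\circ=Y^\circ$. Locally it is the pull-back of a toric modification of $\AA^I_k$ under the smooth map $(z_i)_{i\in I}$. The strata $V_\tau$ of $V$ correspond to the relatively open cones $\tau$ of the fan. For $\tau\subset\sigma_I$ the induced map
\begin{equation}\label{same}
U_\tau\longrightarrow U_I
\end{equation}
is an isomorphism, since in the toric case it is the identity of the dense torus. Given finitely many rational polyhedral cones in the orthant, the fan can be chosen so that each is a union of cones $\tau$.

For a subset $\Pi$ of an orthant defined by linear equations and inequalities, let $\chi'(\Pi)$ be the Euler characteristic with compact supports of $\Pi\cap\{\sum x_i\le r\}$ for $r\gg0$. This is additive. If $\Pi$ is a non-empty relatively open convex polyhedron, then $\chi'(\Pi)=(-1)^{\dim\Pi}$ when $\Pi$ is bounded. When it is unbounded $\chi'(\Pi)=0$, because the parts $\sum x_i<r$ and $\sum x_i=r$ are cells of consecutive dimensions. Thus (\ref{ac}) reads
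\begin{equation}\label{ac2}
\cS_g([Y^\circ])=\sum_I\chi'(\sigma_I\cap\{\ell_g=1\})\,[U_I].
\end{equation}

\section{Composition with an arbitrary polynomial}

\subsection{The convolution $\Psi_P$}\label{conv}
Let $U$ be a variety with a good $\GM$-action, a function $U\to\GM$ of positive weight, and a morphism $U\to\GM^p$ of weights $m_1,\dots,m_p>0$. Given $A_j\to S_j\times\GM$ of weight $n_j$, for $1\le j\le p$, we set
\[
\langle U;A_1,\dots,A_p\rangle=\bigl[(A_1\times\dots\times A_p)\times_{\GM^p}U\bigr]\in\cM^{\GM}_{S_1\times\dots\times S_p\times\GM}.
\]
The function is that of $U$. An element $\lambda$ acts by $\lambda^n$ on $U$ and by $\lambda^{nm_j/n_j}$ on $A_j$, where $n$ is a common multiple of the $n_j$. The relations of \ref{gr} are respected in each variable, so we obtain a multilinear operator on the groups $\cM^{\GM}_{S_j\times\GM}$.

Let $P\in k[y_1,\dots,y_p]$ be non-zero, with $P(0)=0$. Let $B$ be an open neighborhood of the origin in $\AA^p_k$, made into a pair by the coordinate hyperplanes. Let $\pi:(Z,E)\to B$ be a log-resolution of $Py_1\cdots y_p$, so that $Z^\circ$ is the locus in $B$ where this product is non-zero. Denote by $\cV_0(P)$ the set of $J\in\cV(P)$ such that $E_J^\circ$ lies over the origin. For such $J$ we have maps $P_J:U_J\to\GM$ and $\pi_J:U_J\to\GM^p$, and we define
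\begin{equation}\label{Psi}
\Psi_P(A_1,\dots,A_p)=\sum_{J\in\cV_0(P)}(-1)^{|J|-1}\langle U_J;A_1,\dots,A_p\rangle.
\end{equation}
For $P=0$ we set $\Psi_P=0$.

\subsection{Separated variables}
Let $f_j$ be a function on a variety $X_j$, for $1\le j\le p$, and let $\ff:X=\prod_jX_j\to\AA^p_k$ be their product. We denote by $i$ the inclusion of $X_0(\ff)=\ff^{-1}(0)$. For $R\subset\{1,\dots,p\}$, we denote by $P_R$ the restriction of $P$ to $\AA_k^R$.

\begin{theorem}\label{sep}
Let $P$ be any polynomial vanishing at the origin. The operator $\Psi_P$ does not depend on the resolution, and in $\cM^{\GM}_{X_0(\ff)\times\GM}$ we have
\[
i^*\cS_{P(\ff)}=\sum_{R\subset\{1,\dots,p\}}\Psi_{P_R}\bigl((\cS_{f_j})_{j\in R}\bigr)\boxtimes\Bigl[\prod_{j\notin R}X_0(f_j)\Bigr].
\]
\end{theorem}

We shall deduce this by additivity from a statement on fiber products, which will also be the basis of Section 4.

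\subsection{Fiber products}\label{fp}
Let $g:(Y,D)\to(B,H)$ and $\pi:(Z,E)\to(B,H)$ be morphisms of pairs. We use $I$ for sets of indices on $Y$ and $J$ for those on $Z$. When $g(I)=\pi(J)=L$, we set
\[
U_{I,J}=U_I\times_{U_L}U_J,\qquad
\sigma_{I,J}=\{(\ba,\bb)\in\sigma_I\times\sigma_J\mid N_I\ba=N_J\bb\}.
\]
The subtorus of $\GM^I\times\GM^J$ whose cocharacters are the solutions of $N_I\ba=N_J\bb$ acts on $U_{I,J}$ over $Y\times_BZ$.

We say that $\pi$ is \emph{transverse} to $g$ if $g_I$ and $\pi_J$ are transverse for all such $I$ and $J$. This is automatic when $g$ is log smooth.

We say that $\pi$ is \emph{fine} for $g$ if, for all $I$ and $J$, the cone $N_J\sigma_J$ is either contained in $N_I\sigma_I$ or disjoint from it. This holds whenever $\pi$ factors through the modification of $B$ given by a fan in which every $N_I\sigma_I$ is a union of cones.

Finally, we set $\epsilon_{I,J}=(-1)^{\dim\ker N_I}$ if $N_J\sigma_J\subset N_I\sigma_I$ and $N_I$ kills no vector of the standard basis of $\RR^I$. Otherwise we set $\epsilon_{I,J}=0$.

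\begin{prop}\label{key}
Assume that $\pi$ is transverse to $g$ and fine for $g$, and let $P$ be a monomial function on $Z$. Then, in $\cM^{\GM}_{(Y\times_BZ)\times\GM}$,
\[
\cS_P([Y^\circ\times_BZ^\circ])=\sum_{J\in\cV(P)}(-1)^{|J|-1}\sum_I\epsilon_{I,J}\,[U_{I,J}].
\]
Here $U_{I,J}$ carries the function $P_J$ and the action given by any integral point of $\sigma_{I,J}$.
\end{prop}

\begin{proof}
By Lemma \ref{torus}, the class $[U_{I,J}]$ does not depend on the integral point chosen.

Let $\delta_l(\ba,\bb)$ be the $l$-th coordinate of $N_I\ba-N_J\bb$; it is a linear form on the orthant of the product pair $Y\times Z$. Choose a regular fan such that each $\delta_l$ is positive, negative or zero on each open cone. Let $V\to Y\times Z$ be the corresponding modification, and let $W$ be the closure of $W^\circ=Y^\circ\times_BZ^\circ$ in $V$. It is proper over $Y\times_BZ$. We claim the following:
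\begin{itemize}
\item the divisors of $V$ make $W$ into a pair;
\item $W$ meets only strata $V_\tau$ with $\tau$ contained in some $\sigma_{I,J}$;
\item for such $\tau$, the isomorphism $U_\tau\simeq U_I\times U_J$ of (\ref{same}) identifies the part of $U_\tau$ above $W$ with $U_{I,J}$.
\end{itemize}

This may be checked over an algebraic closure of $k$. Let $v\in V_\tau$ be a closed point above $Y\times_BZ$, with $\tau\subset\sigma_I\times\sigma_J$, and let $b\in H_L^\circ$ be its image in $B$. Take \'etale coordinates $(y_l)_{l\in L\sqcup L'}$ at $b$, where $y_l$ is an equation of $H_l$ for $l\in L$. Near $v$, the variety $W^\circ$ is cut out in $V^\circ$ by the functions
\[
w_l=\frac{y_l\circ g}{y_l\circ\pi}-1\quad(l\in L),\qquad w_l=y_l\circ g-y_l\circ\pi\quad(l\in L').
\]
For $l\in L$, the function $w_l+1$ is a unit times a monomial, whose exponents are the values of $\delta_l$ on the primitive generators of $\tau$. If some $\delta_l$ is non-zero on $\tau$, then $w_l+1$ or its inverse is regular and vanishes at $v$, so $v\notin W$.

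Otherwise $\tau\subset\sigma_{I,J}$, and all the $w_l$ are regular at $v$. Restrict them to $V_\tau$ and pull them back to $U_\tau=U_I\times U_J$. By the description of $g_I$ and $\pi_J$ in \ref{pairs}, we obtain the pull-backs under $g_I\times\pi_J$ of a regular system of local equations for the diagonal of $U_L\times U_L$. By transversality, the restrictions of the $w_l$ to $V_\tau$ therefore have independent differentials at their common zeroes. If $v$ is such a zero, the zero scheme of the $w_l$ in $V$ is smooth and transverse to $V_\tau$ at $v$. Near $v$ its intersection with $V^\circ$ is then dense in it, so it coincides with $W$. This proves the claim.

Now apply (\ref{ac2}) to $W$. The diagonal action on $U_\tau$ is given by an integral point of $\tau$. By additivity of $\chi'$ we get
\[
\cS_P([W^\circ])=\sum_{I,J}\chi'(\Pi_{I,J})\,[U_{I,J}],\qquad \Pi_{I,J}=\sigma_{I,J}\cap\{\ell_P(\bb)=1\}.
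\]
Assume $\Pi_{I,J}\ne\emptyset$. Since $\pi$ is fine, $\sigma_{I,J}$ projects onto $\sigma_J$, and hence its closure projects onto the closure of $\sigma_J$. So $\Pi_{I,J}$ is a relatively open polyhedron of dimension $|J|-1+\dim\ker N_I$. It is bounded if and only if $\ell_P$ is positive on $\overline{\sigma_{I,J}}\setminus\{0\}$. Since the entries of $N_I$ are non-negative, this means that $J\in\cV(P)$ and that $N_I$ kills no basis vector. The formula now follows from \ref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Let $X^*\subset X$ be the locus where $f_1\cdots f_p\ne0$. We partition $X$ according to the set $R$ of indices with $f_j\neq0$. By \ref{near}, it is enough to prove that
\begin{equation}\label{star}
i^*\cS_{P(\ff)}([X^*])=\Psi_P(\cS_{f_1},\dots,\cS_{f_p})
\end{equation}
for $P\neq0$, where $\Psi_P$ is computed on a given resolution $\pi:Z\to B$.

The class of $X_j\setminus X_0(f_j)$ is a sum of classes $[Y_j^\circ]$, with $Y_j$ a pair proper over $X_j$ on which $f_j$ is monomial. By multilinearity and proper direct image, we may replace $X$ by $Y=\prod Y_j$, the set $X^*$ by $Y^\circ$, and $\cS_{f_j}$ by $\cS_{f_j}([Y_j^\circ])$.

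The logarithmic form $df_j/f_j$ has a non-zero residue at every point of $f_j^{-1}(0)$. So, after shrinking $Y$ around $\ff^{-1}(0)$, the morphism $\ff:Y\to B$ is log smooth. For $I=I_1\sqcup\dots\sqcup I_p$, the cone $N_I\sigma_I$ is an open face of $\RR^p_{\ge0}$, so $\pi$ is fine for $\ff$. The varieties $Y^\circ$ and $Y^\circ\times_BZ^\circ$ differ only by a subset of the zero locus of $P(\ff)$. Hence Proposition \ref{key} computes $\cS_{P(\ff)}([Y^\circ])$.

Applying $i^*$ retains the terms with $J\in\cV_0(P)$. For these, $\epsilon_{I,J}=\prod_j(-1)^{|I_j|-1}$ if $I_j\in\cV(f_j)$ for all $j$, and $\epsilon_{I,J}=0$ otherwise. Moreover $[U_{I,J}]=\langle U_J;U_{I_1},\dots,U_{I_p}\rangle$. Comparing with (\ref{ac}) and (\ref{Psi}) gives (\ref{star}).

Finally, the generator $[A_0\times\GM]$ of Lemma \ref{torus} is the direct image of the nearby cycles of $uz^e$ on $A_0\times\AA^1_k$. So (\ref{star}) determines $\Psi_P$ on generators, independently of the resolution.
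\end{proof}

\subsection{Zeta functions}
For a function $g$ on a smooth variety of pure dimension $d$, let $\cX_n(g)$ be the variety of $n$-jets on which $g$ has order $n$. It carries the action $\varphi(t)\mapsto\varphi(\lambda t)$ and the function given by the leading coefficient of $g$. The motivic zeta function of $g$ is $\sum_{n\ge1}z_n(g)T^n$, with $z_n(g)=[\cX_n(g)]\LL^{-nd}$. Forgetting actions and functions, we set
\[
r_n(g)=1-\sum_{m=1}^nz_m(g)\in\cM_{X_0(g)}.
\]
For $\bm\in\{1,\dots,n\}^R$, let $\cX_{n,\bm}(P_R)$ be the part of $\cX_n(P_R)$ where $\ord_ty_j=m_j$ for $j\in R$. It maps to $\GM^R$ by the leading coefficients of the $y_j$.

\begin{theorem}\label{zeta}
Assume that each $X_j$ is smooth of pure dimension $d_j$. For every $P$ vanishing at the origin and every $n\geq1$,
\[
i^*z_n(P(\ff))=\sum_{R,\bm}\LL^{\sum_{j\in R}(m_j-n)}\bigl\langle\cX_{n,\bm}(P_R);(z_{m_j}(f_j))_{j\in R}\bigr\rangle\boxtimes\bigl(\boxtimes_{j\notin R}\,r_n(f_j)\bigr).
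\]
\end{theorem}

\begin{proof}
We use the reparametrization of arcs familiar from the Thom-Sebastiani case \cite{looi}. An element $y$ of order $m\in\{1,\dots,n\}$ modulo $t^{n+1}$ is uniquely of the form $c\,\theta_y^m$, with $c\neq0$ and $\theta_y=t+\theta_2t^2+\dots+\theta_{n-m+1}t^{n-m+1}$. Both $c$ and $\theta_y$ depend regularly on $y$.

Let $A_{j,m}$ be the variety of $\varphi\in\cL_n(X_j)$ such that $f_j(\varphi)=ct^m$ for some $c\ne0$. The map $(\varphi,\theta)\mapsto\varphi\circ\theta$ is an isomorphism from $A_{j,m}\times\AA_k^{n-m}$ onto the variety of $n$-jets on which $f_j$ has order $m$. It is equivariant for the linear action $\theta\mapsto\lambda^{-1}\theta(\lambda t)$. Hence
\[
[A_{j,m}]\LL^{-nd_j}=\LL^{m-n}z_m(f_j).
\]

Consider the part of $\cX_n(P(\ff))$ where $f_j$ has order $m_j$ for $j\in R$ and vanishes modulo $t^{n+1}$ for $j\notin R$. By $((\varphi_j),y)\mapsto(\varphi_j\circ\theta_{y_j})$, it is equivariantly isomorphic to
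\[
\Bigl(\bigl(\prod_{j\in R}A_{j,m_j}\bigr)\times_{\GM^R}\cX_{n,\bm}(P_R)\Bigr)\times\prod_{j\notin R}\{\varphi\in\cL_n(X_j)\mid f_j(\varphi)=0\}.
\]
By Lemma \ref{torus} we may forget the action on the last factors, whose classes are $\LL^{nd_j}r_n(f_j)$. It remains to sum over $R$ and $\bm$.
\end{proof}

\begin{example}
Assume $P$ is non-degenerate. Near the origin we may take for $Z$ the toric variety of a regular fan refining the dual fan of the Newton polyhedron. Let $\sigma(\delta)\subset\RR^p_{>0}$ be the cone dual to a compact face $\delta$, and let $P_\delta$ be the face polynomial, viewed on $\GM^p$. A cone $\tau\subset\sigma(\delta)$ gives two sets $J$, without and with the strict transform of $P^{-1}(0)$. For these, $U_J$ is respectively $\GM^p\setminus P_\delta^{-1}(0)$ and $P_\delta^{-1}(0)\times\GM$. Summing over $\tau$ by means of \ref{sub} and Lemma \ref{torus}, we find
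\[
\Psi_P=\sum_\delta(-1)^{\dim\sigma(\delta)}\Bigl(\langle P_\delta^{-1}(0)\times\GM;\,\cdot\,\rangle-\langle\GM^p\setminus P_\delta^{-1}(0);\,\cdot\,\rangle\Bigr),
\]
where $\delta$ runs over the compact faces lying in no coordinate hyperplane. With this expression, Theorem \ref{sep} becomes the main theorem of \cite{glm}.
\end{example}

\begin{remark}
For $k={\mathbf C}$ and smooth $X_j$, the Hodge spectrum of $P(\ff)$ at a point $(x_j)$ of $X_0(\ff)$ depends only on $P$, the $d_j$ and the spectra of the $f_j$ at $x_j$. Indeed, write $A^1$ for the fiber of $A\to\GM$ at $1$. Up to normalization, the spectrum records the virtual dimensions of the Hodge graded pieces of the monodromy eigenspaces of $H^*_c(A^1)$, see \cite[\S6]{ivc}. If the $A_j$ have weight $n$, the fiber at $1$ of $\langle U;A_1,\dots,A_p\rangle$ is $(\prod_jA_j^1\times\widetilde U)/\mu_n^p$, where $\widetilde U\to U^1$ is obtained by extracting $n$-th roots of the $y_j$. The monodromy acts through $\widetilde U$, so the assertion follows from Theorem \ref{sep} and the K\"unneth formula.
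\end{remark}

\section{Composition with an arbitrary morphism}

\subsection{General coefficients}
We first examine how far the invariants of \cite{glm} reach. Let $X$ be smooth and connected, and let $\ff:X\to\AA^p_k$ be any morphism such that $X^*=\{f_1\cdots f_p\neq0\}$ is non-empty. Let $Y$ be a log-resolution of $f_1\cdots f_p$. To a rational cone $C\subset\RR^p_{>0}$, \cite[\S2]{glm} attaches a class $\cS_\ff^C$, defined from the orders and leading coefficients of the $f_j$ along arcs. It is given by
\[
\cS^C_\ff=\sum_I\chi(\sigma_I\cap N_I^{-1}(C))\,[U_I],
\]
where $\chi$ is the Euler characteristic with compact supports.

Let $P$ and $Z\to\AA^p_k$ be as in \ref{conv}. By \ref{fp} we may choose $Z$ fine for $Y\to\AA^p_k$. For $J\in\cV_0(P)$, let $C_J$ be the ray through $N_J\one$. We write $\cS_\ff^{C_J}\times_{\GM^p}U_J$ for the above sum with $[U_I]$ replaced by $[U_{I,J}]$.

\begin{theorem}\label{gen}
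For $c$ in a dense open subset of $\GM^p$, the morphism $c\ff=(c_1f_1,\dots,c_pf_p)$ satisfies
\[
i^*\cS_{P(c\ff)}([X^*])=\sum_{J\in\cV_0(P)}(-1)^{|J|}\,\cS_{c\ff}^{C_J}\times_{\GM^p}U_J.
\]
\end{theorem}

\begin{proof}
For the pair $\AA^p_k$, every $U_L$ is the torus $\GM^p$. The maps $c\ff_I$ and $\pi_J$ are transverse as soon as $c$ is a regular value of $\pi_J/\ff_I:U_I\times U_J\to\GM^p$. By generic smoothness, Proposition \ref{key} thus applies for general $c$. No basis vector is killed by $N_I$, since some $f_j$ vanishes on each $D_i$. Hence $\chi(\sigma_I\cap N_I^{-1}(C_J))=-\epsilon_{I,J}$, and the formula follows.
\end{proof}

\begin{example}\label{cex}
The condition on $c$ cannot be dropped. On the open subset of $\AA^3_k$ where $(1-w^2)(1-3w^2)\ne0$, consider
\[
\ff=(w,\ w+xw^2+x^2y),\qquad \ff'=(w-w^3,\ w+xw^2+x^2y).
\]
Both morphisms are flat and have critical locus $\{x=w=0\}$, so their only critical value is the origin. They have the same zero fiber. Along any arc with origin in that fiber, their components have the same orders and the same leading coefficients. So none of the invariants of \cite{glm} distinguishes them.

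Composing with the non-degenerate polynomial $y_2-y_1$ gives the cubic forms $x(w^2+xy)$ and $x^2y+xw^2+w^3$. They define a conic with a tangent line and a cuspidal cubic, whose complements in the projective plane have Euler characteristics $0$ and $1$. The motivic Milnor fibers at the origin therefore have Euler characteristics $0$ and $3$.
\end{example}

\subsection{Nearby cycles along branches}
A \emph{branch} of a variety $S$ consists of a field extension $K$ of $k$, a smooth $K$-curve $\Delta$, a function $t$ on $\Delta$ whose divisor is a rational point $o$, and a $k$-morphism $\gamma:\Delta\to S$. For a morphism $f:X\to S$, let $X_\gamma$ be the $K$-variety $X\times_S\{o\}$, and set
\[
\cN_f(\gamma)=\cS_t([X\times_S\Delta])\in\cM^{\GM}_{X_\gamma\times\GM}.
\]
This is unchanged when $\Delta$ is shrunk around $o$. When $S=\AA^1_k$ and $\gamma$ is the identity, it is $\cS_f$.

Let $(Z,E)$ be a pair, and let $\gamma$ be a branch of $Z$ meeting $E$ only at $o$, with $\gamma(o)\in E_J^\circ$. Its orders of contact with the divisors form a vector $\bb\in\NN^J_{>0}$. Identifying $U_{\{o\}}$ with $\GM$ by means of $t$, the induced map to $U_J$ is $\lambda\mapsto\lambda^\bb u$ for some $u\in U_J(K)$. We call $u$ the \emph{leading term} of $\gamma$, and we call $\gamma$ \emph{transverse} if $\bb=\one$. Every $u$ is the leading term of a transverse branch, for instance of a line in \'etale coordinates.

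\subsection{Models}\label{models}
A \emph{model} of $S$ is a pair $(Z,E)$, with irreducible divisors, together with a proper morphism $\pi:Z\to S$ which identifies the connected components of $Z^\circ$ with the pieces $\Omega$ of a partition of $S$ into locally closed subvarieties. We write $Z_\Omega$ for the component of $Z$ containing $\Omega$. A model \emph{dominates} another if it maps to it by a morphism of pairs over $S$. A function $P$ on $S$ is \emph{monomial on the model} if it is monomial or zero on each $Z_\Omega$. The components on which it is zero contribute nothing to $\cV(P)$.

Models are constructed as follows. Suppose given finitely many pairs $B_\alpha$ proper over $S$, and open subsets $S_\alpha\subset B_\alpha^\circ$ that embed in $S$ as locally closed subvarieties. Partition $S$ into smooth connected pieces $\Omega$, so that each $S_\alpha$ is a union of pieces. Take the closure of $\Omega$ in the fiber product over $S$ of those $B_\alpha$ with $\Omega\subset S_\alpha$. By Hironaka's theorem, this closure has a resolution which is a pair $Z_\Omega$ with $Z_\Omega^\circ=\Omega$. We obtain a model, with morphisms of pairs $Z_\Omega\to B_\alpha$ whenever $\Omega\subset S_\alpha$. In particular, any two models are dominated by a third, on which a given function $P$ is monomial: one chooses the pieces so that $P$ is zero or invertible on each.

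For $J\neq\emptyset$, the diagonal action makes $X\times_SU_J$ a $\GM$-torsor over $X\times_S(U_J/\GM)$, so the group $\cM^{\GM}_{X\times_SU_J}$ is defined. For $u\in U_J(K)$, we denote by $u^*$ the pull-back along the orbit map $\lambda\mapsto\lambda u$. By \ref{gr}, a class is determined by all its pull-backs $u^*$. For $J\in\cV(P)$, composition with $P_J$ defines a map
\[
P_{J!}:\cM^{\GM}_{X\times_SU_J}\longrightarrow\cM^{\GM}_{X_0(P\circ f)\times\GM}.
\]

\begin{theorem}\label{MT}
Let $f:X\to S$ be any morphism of varieties. There is a model $Z_0$ of $S$ such that every model $\pi:Z\to S$ dominating $Z_0$ has the following properties.
\begin{enumerate}
\item For a branch $\gamma$ of $Z$ meeting $E$ only at $o$, the class $\cN_f(\pi\circ\gamma)$ depends only on the orders of contact and the leading term of $\gamma$.
\item For each $J\ne\emptyset$ there is a unique class $\cN_{f,J}\in\cM^{\GM}_{X\times_SU_J}$ such that $\cN_f(\pi\circ\gamma)=u^*\cN_{f,J}$ for every transverse branch $\gamma$ with leading term $u$ in $U_J$.
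\item For every function $P$ on $S$ that is monomial on $Z$,
\[
\cS_{P\circ f}=\sum_{J\in\cV(P)}(-1)^{|J|-1}P_{J!}\,\cN_{f,J}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the weak toroidalization theorem \cite[Theorem 1.1]{adk}. Let $X'\to S'$ be a dominant morphism of integral varieties, and let $F\subsetneq X'$ be closed. The theorem provides pairs $Y$ and $B$, projective birational morphisms $Y\to X'$ and $B\to S'$, and a compatible toroidal morphism $g:Y\to B$, such that $Y^\circ$ embeds as an open subset of $X'\setminus F$. In suitable formal coordinates $g$ is a dominant monomial map, so it is log smooth.

Apply this to an irreducible component $X'$ of $X$, with $S'$ the closure of its image and $F$ its intersection with the other components. Choose a dense open subset of $B^\circ$ that embeds in $S$. Its inverse image in $Y^\circ$ is a non-empty open subset of $X$; remove it and repeat. By noetherian induction we obtain finitely many log smooth morphisms $g_\alpha:Y_\alpha\to B_\alpha$ lying over $f$, with $Y_\alpha$ proper over $X$ and $B_\alpha$ proper over $S$, and open subsets $S_\alpha\subset B_\alpha^\circ$ embedded in $S$, such that the varieties $Y_\alpha^\circ\cap g_\alpha^{-1}(S_\alpha)$ form a partition of $X$.

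Let $B'_\alpha\to B_\alpha$ be given by a regular fan in which all the cones $N_I\sigma_I$ of $g_\alpha$ are unions of cones. Let $Z_0$ be the model constructed in \ref{models} from the $B'_\alpha$ and the $S_\alpha$. Suppose $Z$ dominates $Z_0$, and fix a piece $\Omega$ of $Z$. From now on $\alpha$ runs over the indices with $\Omega\subset S_\alpha$; the other $S_\alpha$ do not meet $\Omega$. We then have a partition
\begin{equation}\label{part}
f^{-1}(\Omega)=\coprod_\alpha Y_\alpha^\circ\times_{B_\alpha}Z_\Omega^\circ .
\end{equation}
The morphism $Z_\Omega\to B_\alpha$ is fine for $g_\alpha$, because it factors through $B'_\alpha$. It is transverse to $g_\alpha$, because $g_\alpha$ is log smooth. For a non-empty set $J$ of divisors of $Z_\Omega$, we define
\begin{equation}\label{NJ}
\cN_{f,J}=\sum_\alpha\sum_I\epsilon_{I,J}\,[U_{I,J}\to X\times_SU_J].
\end{equation}
Here $I$ refers to $Y_\alpha$. The action is given by an integral point of $\sigma_{I,J}$ of the form $(\ba,n\one)$, which exists when $\epsilon_{I,J}\ne0$.

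Let $\gamma$ be a branch of $Z_\Omega$ as in (1), with orders of contact $\bb\in\NN_{>0}^J$ and leading term $u$. By (\ref{part}), the locus $t\ne0$ in $X\times_S\Delta$ is the disjoint union of the varieties $Y_\alpha^\circ\times_{B_\alpha}(\Delta\setminus\{o\})$. Moreover $Y_\alpha\times_{B_\alpha}\Delta$ is proper over $X\times_S\Delta$. We apply Proposition \ref{key}, over $K$, to $g_\alpha$, the pair $(\Delta,o)$ and the function $t$. The vector $N_J\bb$ lies in $N_I\sigma_I$ exactly when $N_J\sigma_J\subset N_I\sigma_I$, so $\epsilon_{I,\{o\}}=\epsilon_{I,J}$. We find
\[
\cN_f(\pi\circ\gamma)=\sum_\alpha\sum_I\epsilon_{I,J}\,[U_{I,J}\times_{U_J}\GM],
\]
where $\GM\to U_J$ is $\lambda\mapsto\lambda^\bb u$. This proves (1). For $\bb=\one$ the right-hand side is $u^*\cN_{f,J}$. This proves (2), uniqueness having been noted in \ref{models}.

For (3), write $\cS_{P\circ f}=\sum_\Omega\cS_{P\circ f}([f^{-1}(\Omega)])$. The pieces on which $P$ vanishes contribute zero. For any other piece, we apply Proposition \ref{key} to each term of (\ref{part}) and take the direct image under the proper morphism $Y_\alpha\times_{B_\alpha}Z_\Omega\to X$. By (\ref{NJ}), the result is the sum of the terms $(-1)^{|J|-1}P_{J!}\cN_{f,J}$ over those $J\in\cV(P)$ that belong to $Z_\Omega$.
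\end{proof}

\subsection{Inversion}
Let $\ff:X\to\AA^p_k$ be any morphism, and let $\gamma=(\gamma_1,\dots,\gamma_p)$ be a branch of $\AA^p_k$ over $K$. For $r\geq1$ consider the function
\[
Q_r=t^r+\sum_{j=1}^pz_j(y_j-\gamma_j),
\]
with auxiliary variables in $\Delta\times\AA^p$. Functions of this shape are those of deformed dimensional reduction \cite{dp}. The composed function $Q_r(\ff)$ is defined on $X\times\Delta\times\AA^p$. Let $\theta_r$ be the class obtained by restricting $\cS_{Q_r(\ff)}$ to $X_\gamma\times\AA^p$ and taking the direct image to $X_\gamma$.

Let $\varpi_r:\GM\to\GM$ be the $r$-th power map. For $q:A\to\GM$ of weight $n$, the class $\varpi_{r!}[A]$ is that of $A$ with the function $q^r$. The class $\varpi_r^*[A]$ is that of $\{(a,s)\in A\times\GM\mid q(a)=s^r\}$, with the function $s$ and the action $(\lambda^ra,\lambda^ns)$.

\begin{theorem}\label{inv}
For $r\gg0$ we have $\theta_r=\LL^p\,\varpi_{r!}\,\cN_\ff(\gamma)$. If $K$ contains all roots of unity, then for $r\gg0$
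\[
\cN_\ff(\gamma)=\LL^{-p}\bigl(\varpi_{r+1}^*\theta_{r+1}-\varpi_r^*\theta_r\bigr).
\]
\end{theorem}

\begin{proof}
Set $g_j=f_j-\gamma_j$ and $Q=Q_r(\ff)$. On $\{g=0\}\times\AA^p$ we have $Q=t^r$, so this subvariety contributes $\LL^p\varpi_{r!}\cN_\ff(\gamma)$ to $\theta_r$.

The class of $\{g\ne0\}$ is a finite sum of classes $[Y^\circ]$, where $(Y,D)$ is a pair proper over $X\times\Delta$, the ideal $(g_1,\dots,g_p)$ defines a divisor $\sum_iG_iD_i$ on $Y$, and $t$ is monomial or zero on $Y$. We show that $Y^\circ\times\AA^p$ contributes nothing when $r\ge\max_iG_i$.

Put $G(\ba)=\sum_iG_ia_i$. If $t$ is monomial, let $V\to Y$ be given by a regular fan such that $G-r\ell_t$ has constant sign on each open cone $\tau$. Call $\tau$ \emph{special} if this sign is positive. If $t=0$ on $Y$, take $V=Y$ and call no cone special. On $V$ the ideal $(t^r,g_1,\dots,g_p)$ is locally generated by a monomial $\mu$, and
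\[
Q=\mu\cdot\Bigl(w_0+\sum_{j=1}^pz_jw_j\Bigr),\qquad w_0=t^r/\mu,\quad w_j=g_j/\mu .
\]
If $\tau$ is special, then $w_1,\dots,w_p$ vanish on $V_\tau$ and $w_0$ is a unit there. If not, $w_1,\dots,w_p$ have no common zero on $V_\tau$. So the second factor defines a divisor $H$ which is smooth over $V$. Adding $H$ to the divisors of $V\times\AA^p$ gives a pair on which $Q$ is monomial, and we apply (\ref{ac}) to this pair.

The term indexed by $\{H\}$ lies above $g\ne0$, so it disappears on restriction. If $\tau\neq0$ is not special, the terms indexed by $\tau$ and by $\tau\cup\{H\}$ are either both absent or occur with opposite signs. By the projection and the function induced by $Q$, both are affine bundles of rank $p-1$ over $U_\tau\times\GM$. They therefore cancel, by Lemma \ref{torus}. If $\tau\subset\sigma_I$ is special, $H$ does not meet $V_\tau\times\AA^p$, and the corresponding variety is $U_I\times\AA^p$ with the function $t_I^r$. By (\ref{ac2}) and Lemma \ref{torus}, its total coefficient is
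\[
\chi'\bigl(\{\ba\in\sigma_I\mid\ell_t(\ba)=1,\ G(\ba)>r\}\bigr).
\]
If $N_i(t)>0$ for all $i\in I$, this polyhedron is empty, since $G\le r\ell_t$ on $\sigma_I$. Otherwise it is stable under adding a basis vector, so it is empty or unbounded. The coefficient is zero in all cases, which proves the first formula.

Assume now that $K$ contains all roots of unity, and let $q:A\to\GM$ have weight $n$. Then $\varpi_r^*\varpi_{r!}[A]$ is the sum, over $\zeta^r=1$, of the classes of $A$ with the function $\zeta q$. Each of them equals $[A]$, as one sees by acting with an $n$-th root of $\zeta$. Hence $\varpi_r^*\theta_r=r\,\LL^p\cN_\ff(\gamma)$, and the second formula follows.
\end{proof}

\begin{cor}\label{iff}
Assume $k$ contains all roots of unity. Let $\ff:X\to\AA_k^p$ and $\ff':X'\to\AA^p_k$ be morphisms vanishing at rational points $x$ and $x'$. The following are equivalent.
\begin{enumerate}
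\item For every branch $\gamma$ with $\gamma(o)=0$, the fiber of $\cN_\ff(\gamma)$ at $x$ equals the fiber of $\cN_{\ff'}(\gamma)$ at $x'$.
\item For every smooth variety $M$ over an extension of $k$, and every function $Q$ on $\AA^p\times M$, the restriction of $\cS_{Q(\ff)}$ to $\{x\}\times M$ equals the restriction of $\cS_{Q(\ff')}$ to $\{x'\}\times M$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{inv} shows that (2) implies (1). Conversely, apply Theorem \ref{MT} to $\ff\times{\rm id}_M$ and $\ff'\times{\rm id}_M$, on a common model on which $Q$ is monomial. The value of $\cN_{\ff\times{\rm id}}$ on a branch is the value of $\cN_\ff$ on its projection to $\AA^p$, and likewise for $\ff'$. So, by (1), the restrictions of $\cN_{\ff\times{\rm id},J}$ to $x$ and of $\cN_{\ff'\times{\rm id},J}$ to $x'$ have the same pull-backs $u^*$. They are therefore equal, and (2) follows from Theorem \ref{MT}(3).
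\end{proof}

\begin{remark}\label{open}
The case where the discriminant of $\ff$ lies in the coordinate axes is singled out in \cite{two}. Theorem \ref{MT} covers it. Example \ref{cex} shows that, if the discriminant is understood as the set of critical values, no formula in terms of the $\cS_{f_j}$ and the $\cS^C_\ff$ can exist in that case. However, the zero fiber in that example has non-isolated singularities. For an isolated complete intersection singularity at $x$, we do not know whether the fiber of $\cN_\ff(\gamma)$ at $x$ depends only on the orders of contact and the leading term of $\gamma$ on a log-resolution of the discriminant.
\end{remark}

\end{document}
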